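\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{lemA}{Lemma A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\mathscr D}
\newcommand{\EE}{\mathscr E}
\newcommand{\F}{\mathscr F}
\newcommand{\UU}{\mathscr U}
\newcommand{\XX}{\mathscr X}
\newcommand{\Vc}{\mathcal V}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
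\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hom}{Hom}

\title[Varieties with spherical orbits]{A short proof of the classification of\\ normal $G$-varieties with spherical orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a connected reductive group $G$, Langlois described the normal $G$-varieties with spherical orbits by colored divisorial fans. We give a short proof of this classification. The polyhedral divisor of a chart is defined directly by linear inequalities, and the gluing conditions are read off from the centers of invariant valuations. The theory of torus actions of Altmann, Hausen and S\"uss is not assumed. We also show by an example that the original statement needs a correction, which concerns intersections outside the valuation cone.

\medskip
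\textsc{R\'esum\'e.} Nous donnons une preuve courte de la classification, due \`a Langlois, des $G$-vari\'et\'es normales \`a orbites sph\'eriques. Elle repose sur les centres des valuations invariantes et ne suppose pas connu le cas des tores. Un exemple montre qu'il faut corriger la notion d'intersection hors du c\^one des valuations.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}
The ground field $k$ is algebraically closed of characteristic $0$, and $G$ is a connected reductive group with Borel subgroup $B$.

\medskip
{\bf Goal.} A cone in the fan of a toric variety is the set of invariant valuations having a center on an affine chart. Seen in this way, cones visibly intersect as the charts do. Our aim is to prove the classification of normal $G$-varieties with spherical orbits \cite[Theorem C and Theorem 3.18]{Lan20} by the same reasoning.

\medskip
{\bf Context.} A homogeneous $G$-space is \emph{spherical} if it has an open $B$-orbit. The theory of Luna and Vust \cite{LV83}, extended by Knop \cite{Kno93} and Timashev \cite{Tim97,Tim11}, describes the normal $G$-varieties with a given function field through their \emph{$B$-charts}, the nonempty $B$-stable affine open subsets. It leads to colored fans for embeddings of spherical spaces \cite{Kno91}. For torus actions, Altmann and Hausen \cite{AH06} introduced polyhedral divisors, and with S\"uss \cite{AHS08} they assembled these into divisorial fans. See \cite{MN25} for an extension of \cite{AH06} to arbitrary fields.

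Langlois \cite{Lan20} united the two pictures, and his is the only proof that we know. It applies the existence theorem of \cite{AH06} to each chart, and must then make the resulting divisors compatible with each other and with a Galois action. For this it develops a calculus of localizations, following \cite{AHS08}, and uses the functoriality of minimal polyhedral divisors.

\medskip
{\bf Main results.} We begin with the birational statement.

\begin{lemA}
Every $G$-variety $\XX$ with spherical orbits has a \emph{splitting} $\gamma$, that is, a $G$-birational identification with $(S\times\Omega)/F$. Here $S$ is a quasi-projective variety with trivial $G$-action, $\Omega$ is a spherical homogeneous space, and $F$ is a finite abelian group acting faithfully on $S$ and by $G$-automorphisms on $\Omega$.
\end{lemA}

A colored polyhedral divisor $(\D,\F)$ consists of a divisor $\D$ with polyhedral coefficients on a smooth projective model $\Gamma$ of $S$, and a set $\F$ of colors of $\Omega$. It determines an affine scheme $X_0(\D,\F)$; see Definition \ref{d-cpd}.

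\begin{thmB}
The $B$-charts of the $G$-models of $S\times\Omega$ are exactly the schemes $X_0(\D,\F)$.
\end{thmB}

Put $X(\D,\F)=G\cdot X_0(\D,\F)$. Colored divisorial fans are finite compatible sets of colored polyhedral divisors; see Definitions \ref{d-fan} and \ref{d-Ffan}.

\begin{thmC}
Let $\gamma$ be a splitting of a $G$-variety $\XX$ with spherical orbits.
\begin{itemize}
\item[(i)] Let $\EE$ be a colored divisorial fan on $(\Gamma,\Omega,\gamma)$. The varieties $X(\D,\F)$, for $(\D,\F)\in\EE$, form an $F$-stable open covering of a normal $(G\times F)$-variety $X(\EE)$ equivariantly birational to $\Gamma\times\Omega$. Each of them is $F$-stable, and
\[X(\D,\F)\cap X(\D',\F')=X(\D\cap\D',\F\cap\F').\]
The quotient $X(\EE)/F$ is a $G$-model of $\XX$ with spherical orbits, in which the open sets $X(\D,\F)/F$ intersect by the same rule. It is complete if and only if $\EE$ is complete.
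\item[(ii)] Every $G$-model of $\XX$ is of the form $X(\EE)/F$. In particular, every normal $G$-variety with spherical orbits comes from a colored divisorial fan.
\end{itemize}
\end{thmC}

One definition has to be corrected. In \cite{Lan20} the coefficientwise intersection of two members of a fan must itself be a colored polyhedral divisor. With this requirement (ii) is false, already for a spherical threefold (Example \ref{ex}). We replace that intersection by the part of it generated by the common invariant valuations and the common colors. This changes none of the charts, and every fan in the sense of \cite{Lan20} is a fan in our sense (Remark \ref{r-compare}).

The proof rests on one family of polyhedra. Let $f_i\chi^{m_i}$ be $B$-eigenfunctions generating the algebra spanned by all $B$-eigenfunctions on a chart. For each valuation $s$ of $k(S)$ put
\[P_s=\{p\mid s(f_i)+\langle m_i,p\rangle\ge0\text{ for all }i\}.\]
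The part of $P_s$ in the valuation cone is the set of invariant extensions of $s$ centered on the chart. We take $\D=\sum_YP_{v_Y}\cdot Y$ as the \emph{definition} of the divisor. Linear programming shows that $\D$ is proper and recovers every $P_s$, once finitely many monomials in the $f_i$ are morphisms $\Gamma\to\PP^1$. Since $P_s$ is intrinsic, compatibility with intersections and with $F$ is then automatic.

Thus we need no localization of polyhedral divisors, no local structure theorem and no Galois cohomology. We assume no result of \cite{AH06,AHS08,Lan20}, nor the Luna--Vust characterization of charts. The results that we do quote are listed in Section \ref{s-quoted}.

Several ingredients are borrowed. The $P_s$ are slices of Timashev's hypercones \cite{Tim97}, and are related to the toric construction of \cite[Section 11]{AH06}. Their link with a given polyhedral divisor is found in \cite[Lemma 7.7]{AHS08} and \cite[Lemma 2.20]{Lan20}, where it serves to test separatedness and completeness. The simplification comes from using them for the construction as well. Further credits accompany the individual statements.

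\medskip
{\bf Content of the article.} Section \ref{s-prel} fixes the setting. Section \ref{s-comb} proves Theorem B and glues the charts of a fan. Section \ref{s-class} proves Lemma A and Theorem C.

\medskip
{\bf Notation.} Varieties are integral and separated. We write $U$ for the unipotent radical of $B$, and $W^{(B)}$ for the set of nonzero $B$-eigenvectors of a module $W$. After passing to a finite cover, $G$ is the product of a torus and a simply connected semisimple group, so line bundles on homogeneous $G$-spaces are linearizable. Numbers in \cite{Lan20} refer to the arXiv version.

\section{Preliminaries}\label{s-prel}
We recall the language of models, state the results to be quoted, and determine the invariant valuations of a product $S\times\Omega$.

\subsection{Models and valuations}\label{s-models}
A \emph{model} of a function field $K$, or of a variety with this function field, is a normal variety whose function field is identified with $K$. For a \emph{$G$-model} the identification is equivariant. We identify a model with the set of its local rings in $K$. Two models are isomorphic along the open set of their common local rings. Hence a finite union of $G$-models is a normal integral $G$-scheme of finite type, possibly not separated.

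By a \emph{valuation} we always mean a geometric one: either $0$, or $c\,v_D$, where $c\in\QQ_{>0}$ and $v_D$ is the order along a prime divisor $D$ of a model. Such valuations restrict to such valuations on subfields \cite[Appendix B]{Tim11}, and every scheme point of a variety is the center of one of them. A \emph{$G$-valuation} is a $G$-invariant valuation. Its center on a $G$-variety, if it exists, is $G$-stable. Every nonempty proper closed $G$-stable subset of a $G$-variety contains the center of a $G$-valuation: blow up the subset, normalize, and take a component of its preimage.

Let $\Omega=G/H$ be spherical. Its open $B$-orbit $\Omega_0$ is affine. The components of $\Omega\setminus\Omega_0$ are divisors, called \emph{colors}, and form a set $\F_\Omega$. Let $M$ be the lattice of weights of $k(\Omega)^{(B)}$, and let $N_\QQ=\Hom(M,\QQ)$. Write $\chi^m$ for the eigenfunction of weight $m$ with value $1$ at a fixed point of $\Omega_0$. A valuation $v$ of $k(\Omega)$ gives $\varrho(v)\in N_\QQ$ by $\langle m,\varrho(v)\rangle=v(\chi^m)$, and we set $\varrho(D)=\varrho(v_D)$. The images of the $G$-valuations form the \emph{valuation cone} $\Vc$.

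\subsection{Quoted results}\label{s-quoted}
Apart from textbook algebraic geometry, representation theory and convexity, the proofs of Lemma A and Theorems B and C use the following.
\begin{itemize}
\item[(Q1)] A normal $G$-variety is covered by the $G$-translates of finitely many $B$-charts, and is a $G$-stable open subset of a complete $G$-variety \cite{Sum74}, \cite[Theorem 1.3]{Kno91}.
\item[(Q2)] The $U$-invariants of a finitely generated rational $G$-algebra form a finitely generated algebra (Had\v ziev, Grosshans; see \cite[Theorem D.5]{Tim11}).
\item[(Q3)] For $G/H$ spherical, $N_G(H)/H$ is diagonalizable and $\Vc$ is a convex polyhedral cone. Each nonzero element of $\Vc$ is a positive multiple of $\varrho(Z)$ for a $G$-stable prime divisor $Z$ of a $G$-model of $G/H$ \cite{LV83,BP87,Kno91}.
\item[(Q4)] Only finitely many conjugacy classes of spherical subgroups occur as stabilizers in a given $G$-variety \cite[Theorem 3.1]{AB05}.
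\item[(Q5)] A $B$-variety whose invariant rational functions are constant has an open orbit (Rosenlicht; see \cite[Section 2]{PV94}).
\item[(Q6)] A projective variety with an action of a finite group has an equivariant projective resolution of singularities \cite[Chapter 3]{Kol07}.
\end{itemize}

\subsection{Invariant valuations of a product}
Fix a variety $S$ with trivial $G$-action, and put $E=k(S)$ and $K=k(S\times\Omega)$. Then
\[K^B=K^G=E,\qquad K^{(B)}=\{f\chi^m\mid f\in E^\star,\ m\in M\}.\]
We identify a color $D$ with the divisor $S\times D$. For a valuation $s$ of $E$ and $p\in N_\QQ$, define a homomorphism $[s,p]\colon K^{(B)}\to\QQ$ by
\[[s,p](f\chi^m)=s(f)+\langle m,p\rangle .\]
The next lemma is \cite[Proposition 2.2]{Lan20}.

\begin{lemma}\label{l-val}
The restrictions to $K^{(B)}$ of the $G$-valuations of $K$ are the maps $[s,p]$ with $p\in\Vc$.
\end{lemma}
\begin{proof}
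Given a $G$-valuation, restrict it to $E$ and to $k(\Omega)$ to get $s$ and $p$. Conversely, let $s=c\,v_Y$ with $Y$ on a model $S'$ of $S$, and let $p=c'\varrho(Z)$ with $Z$ on a $G$-model $W$ of $\Omega$, as in (Q3). The $G$-stable divisors $Y\times W$ and $S'\times Z$ cross transversally at the generic point of $Y\times Z$, where $S'\times W$ is smooth. The monomial valuation with weights $c,c'$ along them is $G$-invariant and restricts to $[s,p]$. If $s$ or $p$ is zero, omit the corresponding divisor.
\end{proof}

\section{Combinatorics}\label{s-comb}
This section concerns the $G$-models of $K$. We first match polyhedral divisors with graded algebras, and then graded algebras with $B$-charts. Combining the two gives Theorem B, after which we glue.

\subsection{Polyhedral divisors}
Call a graded $k$-subalgebra $A\subseteq\bigoplus_{m\in M}E\chi^m$ \emph{admissible} if it is finitely generated and the monoid $A^{(B)}$ generates the group $K^{(B)}$. For a valuation $s$ of $E$, put
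\[P_s(A)=\{p\in N_\QQ\mid [s,p](a)\ge0\text{ for all }a\in A^{(B)}\}.\]
It suffices to impose these inequalities on homogeneous generators of $A$, because a homogeneous element is a linear combination of monomials of the same weight.

\begin{definition}[\cite{AH06,AHS08}]
Let $\Gamma$ be a smooth projective model of $E$. A \emph{polyhedral divisor} on $\Gamma$ consists of a strictly convex polyhedral cone $\sigma\subseteq N_\QQ$, its \emph{tail}, and a formal sum $\D=\sum\D_Y\cdot Y$ over the prime divisors of $\Gamma$. Each $\D_Y$ is empty or the sum of $\sigma$ and a polytope, and almost all $\D_Y$ equal $\sigma$. The \emph{locus} is $L=\Gamma\setminus\bigcup_{\D_Y=\emptyset}Y$. On $L$ we have the $\QQ$-divisors $\D(m)=\sum\min\langle m,\D_Y\rangle\,Y$ for $m\in\sigma^\vee$, and we set
\[A(\D)=\bigoplus_{m\in\sigma^\vee\cap M}H^0(L,\D(m))\,\chi^m .\]
For $a=f\chi^m$ with $m\in\sigma^\vee$, let $Z(a)=\dv f+\D(m)$ and $L_a=L\setminus\supp Z(a)$. We call $\D$ \emph{proper} if
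\begin{itemize}
\item $L$ is projective over an affine variety;
\item each $\D(m)$ is semiample;
\item $\D(m)$ is big for $m$ in the interior of $\sigma^\vee$, meaning that $L_a$ is affine for some $a\in A(\D)^{(B)}$ whose weight is a positive multiple of $m$.
\end{itemize}
\end{definition}

Let $s$ be a valuation of $E$ with center $y\in\Gamma$, and let $t_Y$ be a local equation of $Y$ at $y$. Put
\[s(\D)=\sigma+\sum_{Y\ni y}s(t_Y)\,\D_Y .\]
Thus $0(\D)=\sigma$ and $v_Y(\D)=\D_Y$, and $s(\D)$ is empty exactly when $y\notin L$. For $y\in L$, factoring $f$ in $\Oc_{\Gamma,y}$ gives
\begin{equation}\label{e-min}
\min_{p\in s(\D)}[s,p](a)=\sum_{Y\ni y}s(t_Y)\operatorname{mult}_YZ(a).
\end{equation}

The following is contained in \cite[Theorem 3.1]{AH06} and \cite[Lemma 7.7]{AHS08}. The finite generation goes back to Zariski \cite{Zar62}.

\begin{proposition}\label{p-DA}
If $\D$ is proper, then $A=A(\D)$ is admissible and $P_s(A)=s(\D)$ for every $s$.
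\end{proposition}
\begin{proof}
Choose $a\in A^{(B)}$, of weight $m$, with $L_a$ affine. If $u\in\sigma^\vee\cap M$ and $h\in H^0(L_a,\D(u))$, then $h\chi^ua^n\in A$ for large $n$, since $\D(u+nm)\ge\D(u)+n\D(m)$. As $L_a$ is affine, nonzero such $h$ exist for every $u$, and for $u=0$ they generate $E^\star$. So $A^{(B)}$ generates $K^{(B)}$.

Cover $\sigma^\vee$ by finitely many polyhedral cones on which $\D$ is linear. Generate one of them by $m_1,\dots,m_r\in M$ with each $\D(m_j)$ integral and base point free. The total space of $\bigoplus_j\Oc_L(-\D(m_j))$ is closed in some $L\times\mathbb A^n$, hence projective over an affine variety. So its ring of functions $\bigoplus_{c\in\NN^r}H^0(L,\D(\sum c_jm_j))$ is finitely generated. The images of these rings generate a finitely generated subalgebra of $A$ containing a power of each homogeneous element. Its integral closure in $K$ is finite over it and contains $A$. Hence $A$ is finitely generated.

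Let $y$ be the center of $s$. If $y\notin L$, the valuative criterion of properness shows that $s$ is negative on some element of $k[L]\subseteq A$, so $P_s(A)=\emptyset$. If $y\in L$, then \eqref{e-min} gives $s(\D)\subseteq P_s(A)$. For $m\in\sigma^\vee$, semiampleness provides $a\in A^{(B)}$ of weight $dm$, $d>0$, with $y\in L_a$. By \eqref{e-min}, the inequality $[s,p](a)\ge0$ reads $\langle m,p\rangle\ge\min\langle m,s(\D)\rangle$. These inequalities define $s(\D)$.
\end{proof}

The converse is the main step. We say that $\Gamma$ \emph{resolves} a subset $\Phi\subseteq E^\star$ if each $\phi\in\Phi$ is a morphism $\Gamma\to\PP^1$. Then $\phi$ or $1/\phi$ is regular at any given point, so $s(\phi)\ge0$ if and only if $\phi$ is regular at the center of $s$.

\begin{proposition}\label{p-AD}
Let $A$ be admissible. There is a finite set $\Phi\subseteq E^\star$ such that, on every smooth projective model $\Gamma$ resolving $\Phi$, the sum $\D=\sum_YP_{v_Y}(A)\cdot Y$ is a proper polyhedral divisor with tail $P_0(A)$, and $s(\D)=P_s(A)$ for every $s$.
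\end{proposition}
\begin{proof}
Let $a_i=f_i\chi^{m_i}$ be finitely many nonzero generators of $A$. Then $P_s=P_s(A)$ is defined by
\begin{equation}\label{e-system}
s(f_i)+\langle m_i,p\rangle\ge0\quad\text{for all }i.
\end{equation}
The $m_i$ span $M_\QQ$. Hence $\sigma=P_0$ is strictly convex, $\sigma^\vee=\cone(m_i)$, and $\D$ is a polyhedral divisor with $A\subseteq A(\D)$.

{\em Choice of $\Phi$.} Eliminating $p$ from \eqref{e-system} leaves finitely many homogeneous linear inequalities in the $s(f_i)$, with integer coefficients. So there is a finite set $\Phi_*$ of Laurent monomials in the $f_i$ such that
\[P_s\ne\emptyset\iff s\ge0\text{ on }\Phi_*.\]
For each set $I$ of indices such that $(m_i)_{i\in I}$ is a basis of $M_\QQ$, let $p_I(s)$ be the point where the inequalities indexed by $I$ are equalities. It is linear in the $s(f_i)$. So there is likewise a finite set $\Phi_I$ of Laurent monomials such that
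\[p_I(s)\in P_s\iff s\ge0\text{ on }\Phi_I.\]
Let $\Phi$ be the union of $\Phi_*$ and the $\Phi_I$, and let $\Gamma$ resolve it. Let $L$ and $L_I$ be the open sets where the functions of $\Phi_*$ and of $\Phi_I$, respectively, are regular. The two conditions above say that $s$ is centered in $L$, respectively in $L_I$. In particular $L_I\subseteq L$. The complement of $L$ is a union of polar divisors, so $L$ is the locus of $\D$. It is the preimage of an affine space under $\Gamma\to(\PP^1)^{\Phi_*}$, so it is projective over an affine variety.

{\em Semiampleness and the equality $s(\D)=P_s$.} Let $m\in\sigma^\vee$, and let $s$ have center $y\in L$. The form $m$ attains its minimum on $P_s$ at a vertex $p$. The $m_i$ for which \eqref{e-system} is an equality at $p$ span $M_\QQ$, and $m$ lies in the cone they generate. By Carath\'eodory's theorem we can select a basis $(m_i)_{i\in I}$ among them with $dm=\sum_{i\in I}c_im_i$, where $d>0$ and $c_i\ge0$ are integers. Then $p=p_I(s)$, so $y\in L_I$. Put $a=\prod_{i\in I}a_i^{c_i}$.

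For every $s'$ centered in $L_I$, the function $q\mapsto[s',q](a)$ is nonnegative on $P_{s'}$ and vanishes at $p_I(s')\in P_{s'}$. Thus
\[\min_{q\in P_{s'}}[s',q](a)=0 .\]
Taking $s'=v_Y$ shows that $Z(a)$ is zero on $L_I$, so $y\in L_a$. As $y$ is arbitrary and there are finitely many $I$, the divisor $\D(m)$ is semiample. Taking $s'=s$ and comparing with \eqref{e-min} gives $\min\langle m,P_s\rangle=\min\langle m,s(\D)\rangle$. As $m$ is arbitrary, $P_s=s(\D)$. If $s$ is not centered in $L$, both sets are empty.

{\em Bigness.} We may assume $\dim\Gamma>0$. Choose $h\in E^\star$ with ample polar divisor, and write $h=b'/b$ with $b,b'\in A^{(B)}$ of the same weight $u$. Let $m$ be interior to $\sigma^\vee$. Then $em-u\in\sigma^\vee$ for some integer $e>0$, so $n(em-u)$ is the weight of a monomial $c$ in the $a_i$ for some $n\ge1$. The element $a=b^nc\in A$ has weight $nem$, and $ha\in A$. Hence $Z(a)+\dv h\ge0$ on $L$, and $L_a$ misses the poles of $h$. So $L_a$ is the complement of a divisor in the smooth affine variety $\{h\ne\infty\}$, and is affine.
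\end{proof}

\subsection{$B$-charts}
For $\F\subseteq\F_\Omega$ and a set $\UU$ of $G$-valuations of $K$, put
\[R_\F=(E\otimes_kk[\Omega_0])\cap\bigcap_{D\in\F}\Oc_{v_D},\qquad R(\UU,\F)=R_\F\cap\bigcap_{v\in\UU}\Oc_v .\]
These algebras are normal and $B$-stable, and $R(\UU,\F)^U$ is a graded subalgebra of $R_\emptyset^U=\bigoplus_mE\chi^m$.

To let $G$ act, we homogenize as in Knop's proof of \cite[Theorem 3.1]{Kno91}; see also \cite[Section 2.6]{Lan20}. Linearize $\mathcal L=\Oc_\Omega(\sum_{D\notin\F}D)$. Its canonical section $\eta$ has $B$-stable divisor, so it is a $B$-eigenvector. Consider the graded rational $G$-algebra $\Rc=\bigoplus_{n\ge0}\Rc_n$, where
\[\Rc_n=E\otimes_kH^0(\Omega,\mathcal L^{n})=\{\xi\eta^n\mid \xi\in R_\F,\ v_D(\xi)\ge-n\text{ for }D\notin\F\}.\]
The next lemma is a variant of \cite[Corollary 1.7]{Kno91} and \cite[Lemma 19.12]{Tim11}.

\begin{lemma}\label{l-key}
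\begin{itemize}
\item[(i)] For a $G$-valuation $v$, the function $x\mapsto v(x/\eta^n)$ on $\Rc_n$ is $G$-invariant.
\item[(ii)] For $0\ne\xi\in R_\F$ there are $b_1,\dots,b_r\in R_\F^{(B)}$ such that $v(\xi)=\min_iv(b_i)$ for all $G$-valuations $v$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By invariance of $v$, the map $g\mapsto v(g\eta/\eta)$ is a homomorphism $G\to\QQ$. It vanishes on $B$ and its conjugates, hence on $G$. Now use $gx/\eta^n=g(x/\eta^n)\cdot(g\eta/\eta)^n$.

(ii) Take $n$ with $\xi\eta^n\in\Rc_n$. The $G$-module $W$ generated by $\xi\eta^n$ is also generated by finitely many highest weight vectors $b_i\eta^n$. By (i), both $v(\xi)$ and $\min_iv(b_i)$ equal the minimum of $v(x/\eta^n)$ on $W$.
\end{proof}

By (ii) with $\F=\emptyset$, a $G$-valuation is determined by its restriction $[s,p]$, and we denote it by this symbol. Moreover, if $\xi\in R(\UU,\F)$, then the $b_i$ lie in $R(\UU,\F)$. So for $p\in\Vc$ we have
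\begin{equation}\label{e-center}
[s,p]\ge0\text{ on }R(\UU,\F)\iff p\in P_s\big(R(\UU,\F)^U\big).
\end{equation}

We now prove the characterization of charts in our setting; compare \cite[Section 8]{LV83} and \cite[Theorem 13.8]{Tim11}. The assertion on orbits is known from \cite{Arz97}.

\begin{proposition}\label{p-chart}
\begin{itemize}
\item[(i)] Suppose that $R(\UU,\F)^U$ is admissible and $0\notin\varrho(\F)$. Then $X_0=\Spec R(\UU,\F)$ is a $B$-chart of a $G$-model $G\cdot X_0$ of $K$, all of whose orbits are spherical.
\item[(ii)] Let $X_0$ be a $B$-chart of a $G$-model $X$ of $K$. Let $\F$ be the set of colors meeting $X_0$, and $\UU$ the set of orders along the $G$-stable prime divisors meeting $X_0$. Then $k[X_0]=R(\UU,\F)$, and the hypotheses of {\rm(i)} hold.
\end{itemize}
\end{proposition}
\begin{proof}
In both parts write $R=R(\UU,\F)$, $A=R^U$ and $\Sc=\bigoplus_n(\Rc_n\cap R\eta^n)$. By Lemma \ref{l-key}(i), $\Sc$ is a $G$-stable subalgebra of $\Rc$. Clearly $\Sc[\eta^{-1}]_0=R$.

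(i) Let $a_1,\dots,a_r\in A^{(B)}$ generate $A$. Then $\Sc^U$ is spanned by the monomials $a_1^{c_1}\cdots a_r^{c_r}\eta^n$ with $n+\sum c_iv_D(a_i)\ge0$ for all $D\notin\F$. By Gordan's lemma it is finitely generated. The $G$-modules spanned by its generators generate a subalgebra containing all highest weight vectors of $\Sc$, so they generate $\Sc$. Therefore $\Proj\Sc$ is a $G$-variety, and $X_0=\{\eta\neq0\}$ is a normal $B$-chart of it.

We check that its function field is $K$. Each $v_D$ with $D\in\F$ is nonzero on $K^{(B)}$, hence positive on some element of $A^{(B)}$. So any element of $R_\emptyset$ is moved into $R_\F$ by multiplication with an element of $A^{(B)}$. For $0\neq\xi\in R_\F$, take the $b_i$ of Lemma \ref{l-key}(ii), and $a\in A^{(B)}$ with all $ab_i\in A$. Then $a\xi\in R$. Thus $R$ has the same field of fractions as $R_\emptyset$, namely $K$.

Let $O\subseteq\Proj\Sc$ be an orbit, with homogeneous prime ideal $\mathfrak p$, and let $0\neq h\in k(O)^B$. The homogeneous denominators of $h$ span a nonzero $B$-stable ideal of $\Sc/\mathfrak p$. By the Lie--Kolchin theorem, $h$ is a ratio of two $B$-eigenvectors of $\Sc/\mathfrak p$ of the same degree and weight. By complete reducibility these lift to eigenvectors $x,x'\in\Sc$ of that degree and weight. So $h$ is the restriction of $x/x'\in K^B=K^G$, and is constant. By (Q5), $O$ is spherical.

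(ii) The varieties $X$ and $S\times\Omega$ share a dense $G$-stable open set, necessarily of the form $S'\times\Omega$. As $X_0$ is $B$-stable, we can shrink $S'$ so that $S'\times\Omega_0\subseteq X_0$. A prime divisor of $X$ which misses $S'\times\Omega$, or does not dominate $S'$, is $G$-stable. The remaining ones are the colors and the prime divisors of $\Spec R_\emptyset$, and the latter all meet $X_0$. By normality, $k[X_0]=R$.

Every nonzero $B$-stable ideal of $R$ meets $A^{(B)}$. Applied to the ideal of $D\in\F$, this gives $\varrho(D)\ne0$. Applied to the ideal of denominators of an element of $K^{(B)}$, it shows that $A^{(B)}$ generates $K^{(B)}$. Finally, $R$ is finitely generated, so $R=\Sc'[\eta^{-1}]_0$ for a finitely generated graded $G$-subalgebra $\Sc'\subseteq\Sc$ containing $\eta$. Then $A=(\Sc')^U[\eta^{-1}]_0$ is finitely generated by (Q2).
\end{proof}

\subsection{Colored polyhedral divisors}
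For $P\subseteq N_\QQ$ and $\F\subseteq\F_\Omega$, write
\[P^\F=(P\cap\Vc)+\cone\varrho(\F).\]

\begin{definition}\label{d-cpd}
A \emph{colored polyhedral divisor} on $\Gamma$ is a pair $(\D,\F)$, where $\D$ is a proper polyhedral divisor with tail $\sigma$ and $\F\subseteq\F_\Omega$, such that $0\notin\varrho(\F)$ and
\begin{equation}\label{e-gen}
\sigma=\sigma^\F,\qquad \D_Y=(\D_Y)^\F\ \text{ for all }Y.
\end{equation}
We put $X_0(\D,\F)=\Spec R(\UU(\D),\F)$, where
\[\UU(\D)=\{[0,p]\mid p\in\sigma\cap\Vc\}\cup\bigcup_Y\{[v_Y,p]\mid p\in\D_Y\cap\Vc\}.\]
\end{definition}

This is \cite[Definition 2.9]{Lan20}, with the hypercone of $\D$ replaced by its slices at heights $0$ and $1$. The following is a precise form of Theorem B.

\begin{theorem}\label{t-B}
\begin{itemize}
\item[(i)] Let $(\D,\F)$ be a colored polyhedral divisor. Then $X_0=X_0(\D,\F)$ is a $B$-chart of a $G$-model $X(\D,\F)=G\cdot X_0$ with spherical orbits, and $k[X_0]^U=A(\D)$. A $G$-valuation $[s,p]$ has a center on $X(\D,\F)$, or equivalently on $X_0$, if and only if $p\in s(\D)$.
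\item[(ii)] Let $X_0$ be a $B$-chart of a $G$-model of $K$, and $\F$ the set of colors meeting it. There is a finite set $\Phi\subseteq E^\star$ such that every smooth projective model resolving $\Phi$ carries a colored polyhedral divisor $(\D,\F)$ with $X_0=X_0(\D,\F)$.
\end{itemize}
\end{theorem}
\begin{proof}
(i) By \eqref{e-gen}, $f\chi^m$ lies in $R(\UU(\D),\F)$ if and only if $m\in\sigma^\vee$ and $v_Y(f)+\langle m,p\rangle\ge0$ for all $Y$ and all $p\in\D_Y$. So $k[X_0]^U=A(\D)$, and Propositions \ref{p-DA} and \ref{p-chart}(i) apply. A center of $[s,p]$ on $G\cdot X_0$ is $G$-stable, so it lies in $X_0$. The last assertion now follows from \eqref{e-center} and Proposition \ref{p-DA}.

(ii) Write $k[X_0]=R(\UU,\F)$ by Proposition \ref{p-chart}(ii). Take $\Phi$ and $\D$ from Proposition \ref{p-AD} applied to $A=k[X_0]^U$. To obtain \eqref{e-gen}, we show that $P_s(A)=P_s(A)^\F$ for every $s$. With generators $a_i=f_i\chi^{m_i}$ of $A$, consider the strictly convex cone
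\[C=\{(p,\ell)\in N_\QQ\times\QQ_{\ge0}\mid \ell s(f_i)+\langle m_i,p\rangle\ge0\text{ for all }i\}.\]
It contains $(\varrho(D),0)$ for $D\in\F$, and its slice at $\ell=1$ is $P_s(A)$. Let $(p,\ell)$ span an extremal ray containing none of these $(\varrho(D),0)$. As $\Vc$ is convex, it suffices to prove that $p\in\Vc$.

Let $a$ be the product of those $a_i$ with $[\ell s,p](a_i)=0$. Then $v_D(a)>0$ for all $D\in\F$. Otherwise, every defining inequality of $C$ that is an equality at $(p,\ell)$ would be an equality at $(\varrho(D),0)$, and this point would lie on the ray. Now let $u\in\Vc^\vee\cap M$. All $G$-valuations are nonnegative on $\chi^u$, so $a^n\chi^u\in A$ for large $n$. Since $p\in P_{\ell s}(A)$, we get
\[\langle u,p\rangle=[\ell s,p](a^n\chi^u)\ge0 .\]
Hence $p\in\Vc$, and $(\D,\F)$ is a colored polyhedral divisor.

By \eqref{e-center}, part (i) and the equality $P_s(A)=s(\D)$, the same $G$-valuations are nonnegative on $R(\UU,\F)$ and on $R(\UU(\D),\F)$. So each of these rings contains the other.
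\end{proof}

\subsection{Colored divisorial fans}
Let $(\D,\F)$ and $(\D',\F')$ be colored polyhedral divisors on $\Gamma$, with tails $\sigma$ and $\sigma'$. We write $\D\cap\D'$ for the coefficientwise intersection, and put
\[\D\wedge\D'=\sum_Y(\D_Y\cap\D'_Y)^{\F\cap\F'}\cdot Y,\qquad\text{with tail }(\sigma\cap\sigma')^{\F\cap\F'}.\]

\begin{definition}\label{d-fan}
A \emph{colored divisorial fan} on $(\Gamma,\Omega)$ is a nonempty finite set $\EE$ of colored polyhedral divisors on $\Gamma$ such that, for all $(\D,\F),(\D',\F')\in\EE$:
\begin{itemize}
\item[(a)] $(\D\wedge\D',\F\cap\F')\in\EE$;
\item[(b)] the natural map $X_0(\D\wedge\D',\F\cap\F')\to X_0(\D,\F)$ is an open immersion;
\item[(c)] $s(\D)\cap s(\D')\cap\Vc=s(\D\wedge\D')\cap\Vc$ for every valuation $s$ of $E$.
\end{itemize}
It is \emph{complete} if, for every $s$, the polyhedra $s(\D)$ cover $\Vc$.
\end{definition}

\begin{remark}\label{r-compare}
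This is \cite[Definitions 2.31 and 2.35]{Lan20}, with $\wedge$ in place of $\cap$ and with $\Omega$ in place of the Luna datum which names it there. (We do not need the reformulation of (b) in \cite[Theorem 2.30]{Lan20}.) If $P$ is the tail or a coefficient of $\D\cap\D'$, then $P\cap\Vc\subseteq P^{\F\cap\F'}\subseteq P$. Hence $\UU(\D\wedge\D')=\UU(\D\cap\D')$, and the formula of Definition \ref{d-cpd} gives
\begin{equation}\label{e-same}
X_0(\D\wedge\D',\F\cap\F')=X_0(\D\cap\D',\F\cap\F').
\end{equation}
If $(\D\cap\D',\F\cap\F')$ satisfies \eqref{e-gen}, then $\D\wedge\D'=\D\cap\D'$. So every fan in the sense of \cite{Lan20} is one in our sense. The two notions agree when $\varrho(\F_\Omega)\subseteq\Vc$, for instance when $G$ is a torus or $\Omega$ is horospherical.
\end{remark}

The next proof is the usual valuative argument; compare \cite[Section 7]{AHS08} and \cite[Section 12]{Tim11}.

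\begin{theorem}\label{t-glue}
For a colored divisorial fan $\EE$, the union $X(\EE)$ of the $X(\D,\F)$ is a $G$-model of $K$ with spherical orbits, in which
\[X(\D,\F)\cap X(\D',\F')=X(\D\wedge\D',\F\cap\F').\]
It is complete if and only if $\EE$ is complete.
\end{theorem}
\begin{proof}
Denote the three displayed varieties by $X$, $X'$ and $X''$. By (b), $X''\subseteq X\cap X'$. Let $Z$ be the closure of the diagonal of $X''$ in $X\times X'$. It is a $G$-variety containing $X''$ as an open subset, and it contains the diagonal of $X\cap X'$.

Suppose $Z\ne X''$. Then some $G$-valuation $[s,p]$ is centered in $Z\setminus X''$. It has centers on $X$ and on $X'$, but none on $X''$, as $Z$ is separated. By Theorem \ref{t-B}(i), this contradicts (c). So $Z=X''$. It follows that $X\cap X'=X''$ and that its diagonal is closed in $X\times X'$. Thus $X(\EE)$ is separated.

By Lemma \ref{l-val} and Theorem \ref{t-B}(i), $\EE$ is complete if and only if every $G$-valuation has a center on $X(\EE)$. This holds if $X(\EE)$ is complete. If it is not, a $G$-valuation centered on the boundary of an equivariant completion (Q1) has no center on $X(\EE)$.
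\end{proof}

It is known that colored cones may overlap outside $\Vc$; see \cite{Gag13,Nas18}. The following example shows that for this reason $\wedge$ cannot be replaced by $\cap$ in (a). It is not used in the proofs.

\begin{example}\label{ex}
Let $G=\mathrm{SL}_2\times\mathbb G_m$ and
\[\Omega=\{(x,y,t)\in\PP^1\times\PP^1\times\mathbb G_m\mid x\ne y\},\]
and let $B$ be the stabilizer of $\infty\in\PP^1$. The weights of $(x-y)^{-1}$ and $t$ form a basis of $M$. In the dual coordinates $\Vc=\{p_1\le0\}$, and both colors $D_+=\{x=\infty\}$ and $D_-=\{y=\infty\}$ are sent to $(1,0)$. Put $\sigma_\pm=\cone((1,0),(-1,\pm1))$. Then $\sigma_+\cap\sigma_-\cap\Vc=\{0\}$. By \cite[Theorem 3.3]{Kno91}, there is an embedding $X$ of $\Omega$ whose two closed orbits $O_\pm$ have colored cones $(\sigma_\pm,\{D_\pm\})$. It has two $G$-stable prime divisors $Z_\pm$, with $\varrho(Z_\pm)=(-1,\pm1)$. In any splitting of $X$, the variety $S$ is a point and $F$ is trivial, so a polyhedral divisor is just its tail.

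Let $X_0=X_0(\sigma,\F)$ be a $B$-chart of $X$ meeting $O_+$. It meets $D_+$ and $Z_+$, which contain $O_+$. It misses $Z_-$, since $\sigma$ is strictly convex. So $\sigma=\sigma_+$. Suppose that it meets $D_-$. As $O_+\not\subseteq D_-$, some $\chi^m\in k[X_0]$ vanishes on $D_-$ and not on $O_+$ \cite[Theorem 14.2]{Tim11}. The $G$-valuation $(-1,2)$ is interior to $\sigma_+$, so its center is $O_+$. Then $m$ is a nonzero element of $\sigma_+^\vee$ vanishing at an interior point, which is impossible. Hence $\F\subseteq\{D_+\}$.

The same argument applies to $O_-$. So every fan describing $X$ has two members whose coefficientwise intersection is $(\QQ_{\ge0}(1,0),\emptyset)$. This pair violates \eqref{e-gen}, and $X$ comes from no fan in the literal sense of \cite[Definition 2.31]{Lan20}. In our sense, it is given by the fan consisting of $(\sigma_\pm,\{D_\pm\})$ and $(\{0\},\emptyset)$.
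\end{example}

\section{Classification}\label{s-class}
We now construct splittings and deduce Theorem C.

\subsection{Equivariant birational type}
The use of the fixed locus of a general stabilizer comes from \cite[Section 2]{PV94} and \cite[Theorem 2.13]{CKPR11}. The map $\phi$ below replaces the appeal to Hilbert's Theorem 90 in \cite[Section 3.1]{Lan20}.

\begin{proof}[Proof of Lemma A]
If $\XX$ is $G$-birational to a product $S\times\Omega$, take $F$ trivial, as \cite[Definition 3.12]{Lan20} prescribes. In general, (Q4) divides $\XX$ into finitely many constructible sets according to the class of the stabilizer. After shrinking $\XX$, all stabilizers are conjugate to one spherical subgroup $H$. Every point of $\XX^H$ then has stabilizer exactly $H$, so the diagonalizable group $Q=N_G(H)/H$ acts freely on $\XX^H$. Also $G\cdot\XX^H=\XX$.

Choose an irreducible component $Z$ of $\XX^H$ with $G\cdot Z$ dense, and remove from it the other components. Its stabilizer in $Q$ has the form $Q^\circ\times F$ with $F$ finite abelian, and the other elements of $Q$ move $Z$ to sets disjoint from $Z$. We may shrink $Z$ to a stable affine open set: apply (Q1) to the torus $Q^\circ$ on the smooth locus, and intersect the $F$-translates of a chart.

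The group $Q^\circ\times F$ acts faithfully on $Z$, so the weights of $k[Z]$ generate its character group. Each character is therefore the weight of a ratio of two regular eigenfunctions. Choose such ratios for a basis of the characters trivial on $F$, and invert their numerators and denominators. We obtain a morphism $\phi\colon Z\to Q^\circ$ which is $Q^\circ$-equivariant and $F$-invariant. Put $S=\phi^{-1}(1)$. As $Z\simeq Q^\circ\times S$, this is an affine variety, and $F$ acts freely on it.

The map $S\times G/H\to\XX$, $(z,gH)\mapsto gz$, is dominant. If $gz=g'z'$, then $n=g'^{-1}g$ sends $z$ to $z'$. So $n$ normalizes $H$, its class lies in $Q^\circ\times F$, and applying $\phi$ shows that it lies in $F$. The fibers are thus the orbits of the $F$-action $n\cdot(z,gH)=(nz,gn^{-1}H)$. Hence $(S\times G/H)/F\to\XX$ is injective and dominant, so it is birational.
\end{proof}

\subsection{Proof of the classification}
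Fix a splitting $\gamma$ of $\XX$, so that $k(\XX)=K^F$. Since $F$ commutes with $G$, it preserves $R_\emptyset$ and permutes the colors and the $G$-valuations of $K$.

\begin{definition}[{\cite[Definition 3.16]{Lan20}}]\label{d-Ffan}
Let $\Gamma$ be a smooth projective $F$-model of $S$. A \emph{colored divisorial fan on $(\Gamma,\Omega,\gamma)$} is a colored divisorial fan on $(\Gamma,\Omega)$ such that $\UU(\D)$ and $\F$ are $F$-stable for each member $(\D,\F)$.
\end{definition}

\begin{proof}[Proof of Theorem C]
(i) Each ring $R(\UU(\D),\F)$ is $F$-stable. So $F$ acts on the $G$-model $X(\EE)$ of Theorem \ref{t-glue}, preserving each affine open set $g\cdot X_0(\D,\F)$. The intersection rule follows from Theorem \ref{t-glue} and \eqref{e-same}. Since these affine sets cover $X(\EE)$, the quotient by $F$ exists and is a $G$-model of $K^F$. The quotient map is finite, surjective and $G$-equivariant, and its fibers are the $F$-orbits. Hence the assertions on intersections, orbits and completeness pass to the quotient.

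(ii) Let $X$ be a $G$-model of $\XX$, and let $\tilde X$ be its normalization in $K$. Then $F$ acts on $\tilde X$, with quotient $X$. As $G\times\tilde X$ is normal and $\tilde X\to X$ is finite, the rational $G$-action on $\tilde X$ is regular.

By (Q1), choose finitely many $B$-charts of $X$ whose translates cover $X$. Their intersections are again $B$-charts, and we add them to the family. The preimages $X_0^i\subseteq\tilde X$ are $F$-stable $B$-charts, form a family closed under intersection, and have translates covering $\tilde X$.

Let $\Phi\subseteq E^\star$ be a finite $F$-stable set which generates the field $E$ and contains the sets given by Theorem \ref{t-B}(ii) for all the $X_0^i$. Let $\Gamma$ be an $F$-equivariant resolution (Q6) of the closure of the image of $S\dashrightarrow(\PP^1)^\Phi$. Then $\Gamma$ resolves $\Phi$. So $X_0^i=X_0(\D^i,\F^i)$ for colored polyhedral divisors on $\Gamma$, and by Theorem \ref{t-B},
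\begin{align*}
\F^i&=\{D\in\F_\Omega\mid D\text{ meets }X_0^i\},\\
s(\D^i)\cap\Vc&=\{p\in\Vc\mid [s,p]\text{ has a center on }X_0^i\}\qquad\text{for all }s.
\end{align*}
Since $X_0^i$ is $F$-stable and $F$ permutes the $v_Y$, the sets $\F^i$ and $\UU(\D^i)$ are $F$-stable.

Let $X_0^l=X_0^i\cap X_0^j$. Colors are irreducible, and a valuation has at most one center on $\tilde X$. Therefore
\[\F^l=\F^i\cap\F^j,\qquad s(\D^l)\cap\Vc=s(\D^i)\cap s(\D^j)\cap\Vc .\]
Taking $s=0$ and $s=v_Y$, and using \eqref{e-gen} for $(\D^l,\F^l)$, we get $\D^l=\D^i\wedge\D^j$. This gives (a), (b) and (c) at once. So the pairs $(\D^i,\F^i)$ form a colored divisorial fan $\EE$ on $(\Gamma,\Omega,\gamma)$, with $X(\EE)=\tilde X$ and $X(\EE)/F=X$. The last assertion follows from Lemma A with $\XX=X$.
\end{proof}

\end{document}
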